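\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Polar sets and multiple points of L\'evy sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60G60; secondary 60G17, 60G51, 60J45}
\keywords{L\'evy sheet, capacity, multiple points, decoupling}

\begin{document}

\begin{abstract}
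Capacity criteria for polar sets are known for the Brownian sheet and for additive L\'evy processes. We prove such a criterion for every L\'evy sheet, with no symmetry or regularity condition on the exponent, and we determine the Hausdorff dimension of the range. For sheets with absolutely continuous marginals, we obtain a necessary and sufficient condition for the existence of $k$-multiple points. In the critical dimensions, strictly stable sheets have no such points, whereas Cauchy sheets that are not strictly stable have them exactly when $k\ge3$.
\end{abstract}

\maketitle

\section{Introduction and main theorems}

Let $\Psi$ be the L\'evy--Khintchine exponent of an infinitely divisible law on $\R^d$. An $N$-parameter \emph{L\'evy sheet} with exponent $\Psi$ is a random field $X(\bt)=X(]0,\bt])$, $\bt\in\R_+^N$, where $G\mapsto X(G)$ is an additive random set function that takes independent values on disjoint sets and satisfies
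\[
E\bigl(e^{\ii\xi\cdot X(G)}\bigr)=e^{-|G|\Psi(\xi)},\qquad \xi\in\R^d.
\]
Here $G$ is a finite union of boxes and $|G|$ is its volume. We work on a complete probability space, with the usual version for which $X(\bs)\to X(\bt)$ as $\bs\to\bt$ with $\bs\ge\bt$ componentwise (see \cite{AMSW}). The choice $\Psi(\xi)=\|\xi\|^2/2$ gives the Brownian sheet. We write $\lambda$ for Lebesgue measure on the state space, and set
\[
A=\re\Psi,\qquad B=\im\Psi,\qquad \kappa=\re\frac1{1+\Psi}=\frac{1+A}{(1+A)^2+B^2},\qquad K=\kappa^N.
\]

Our subject is the question of which sets are hit by $X$. For $N=1$, this belongs to classical potential theory; see Kesten \cite{Kesten} for points and Hawkes \cite{Hawkes} for general sets. For the Brownian sheet, it was answered by Khoshnevisan and Shi \cite{KS}, and Lee and Xiao \cite{LX} extended the answer to general parameter sets. Much more is known about the \emph{additive L\'evy process} $\mathfrak X(\bt)=X_1(t_1)+\cdots+X_N(t_N)$, where the $X_\ell$ are independent L\'evy processes with exponent $\Psi$. This process is the standard local model for the sheet. Improving on \cite{KXZ}, Khoshnevisan and Xiao \cite[Theorem 1.1]{KX} proved that $E\lambda(F-\mathfrak X(\R_+^N))>0$ if and only if the capacity $\Capa_1(F)$ defined below is positive (see also \cite{Yang}).

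For sheets with jumps, the known results are more limited. Ehm \cite{Ehm} studied local times and ranges of stable sheets. The closest work is that of Khoshnevisan and Nualart \cite{KN}, who compared the sheet with $\mathfrak X$ when the target is a single point. They allow general compact parameter sets, but require $\Psi$ to be real and to satisfy integrability and scaling conditions. To our knowledge, the problem has remained open for general targets and exponents, and we solve it here.

For $k\ge1$ and $\xi=(\xi_1,\dots,\xi_k)\in(\R^d)^k$, let $K_k(\xi)=\prod_jK(\xi_j)$. For a Borel set $F\subset(\R^d)^k$, define
\[
\Capa_k(F)=\Bigl[\inf_\mu\ (2\pi)^{-kd}\int|\hat\mu(\xi)|^2K_k(\xi)\,d\xi\Bigr]^{-1},
\]
where $\mu$ runs over the probability measures carried by compact subsets of $F$, and $\hat\mu(\xi)=\int e^{\ii\xi\cdot x}\mu(dx)$. The quantity being minimized is the \emph{energy} $\cE(\mu)$. In the statements below, a \emph{box} is a product of nondegenerate compact subintervals of $]0,\infty[$.

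\begin{theorem}\label{th:cap}
Let $k\ge1$, and let $R_1,\dots,R_k$ be boxes whose projections on each axis are pairwise disjoint. Set $\Gamma=X(R_1)\times\cdots\times X(R_k)$. There is a constant $C$, depending only on the boxes, such that for all $d$, all $\Psi$ and all Borel sets $F\subset(\R^d)^k$,
\[
C^{-1}\Capa_k(F)\le E\lambda(F-\Gamma)\le C\Capa_k(F).
\]
If $\Capa_k(F)>0$, then $\lambda(F-\Gamma)>0$ a.s. If $X(\bt)$ has an a.e.\ positive density for every $\bt\in\,]0,\infty[^N$, then $P\{\Gamma\cap F\ne\varnothing\}>0$ if and only if $\Capa_k(F)>0$.
\end{theorem}

Taking $k=1$, we see that $X$ and $\mathfrak X$ avoid the same sets from almost every starting point. In particular, the range of $X$ has positive Lebesgue measure if and only if $\int K<\infty$.

For $k\ge2$, Theorem \ref{th:cap} is a decoupling statement, since $K_k$ is the kernel that belongs to $k$ independent copies of $\mathfrak X$. For the Brownian sheet, Dalang and Mueller \cite{DM} proved, under the same condition on the boxes, that the joint law of the restrictions is equivalent to that of independent sheets. Such an equivalence fails in general. A single jump can be visible in two of the boxes, and if the L\'evy measure has no atoms, two independent sheets never have a jump of the same size.

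We now turn to self-intersections. Let $M_k$ be the set of points that are the image under $X$ of at least $k$ distinct elements of $]0,\infty[^N$. For $N=1$, the criterion conjectured by Hendricks and Taylor for $M_k\neq\varnothing$ was established by Fitzsimmons and Salisbury \cite{FS}. For the Brownian sheet, the condition is $(k-1)d<2kN$: see \cite{K97} for the noncritical dimensions and \cite{DKNWX,DM} for the critical ones. Sufficient conditions for other random fields were given by Shieh \cite{Shieh}. We assume that
\begin{equation}\label{AC}
\text{the law of $X(\bt)$ is absolutely continuous for every $\bt\in\,]0,\infty[^N$,}
\end{equation}
and we write $K^{*k}:\R^d\to[0,\infty]$ for the $k$-fold convolution of $K$.

\begin{theorem}\label{th:mult}
Let $N\ge2$ and $k\ge2$, and assume \eqref{AC}. If $K^{*k}(0)<\infty$, then $M_k\ne\varnothing$ a.s. If $K^{*k}(0)=\infty$, then $M_k=\varnothing$ a.s.
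\end{theorem}

Compound Poisson sheets show that \eqref{AC} cannot simply be omitted. No positivity of the densities is required. This contrasts with the case $N=1$, where subordinators have to be excluded.

The next result concerns Hausdorff dimension. With the convention $\sup\varnothing=0$, put
\[
D_k=\sup\Bigl\{\beta\in\,]0,d[\;:\ \int K_k(\xi)\,(1+\|\xi_1+\cdots+\xi_k\|)^{\beta-d}\,d\xi<\infty\Bigr\}.
\]

\begin{theorem}\label{th:dim}
{\rm(a)} For every L\'evy sheet and every box $R$, $\dim X(R)=D_1$ a.s.

{\rm(b)} In the setting of Theorem \ref{th:mult}, if $K^{*k}(0)<\infty$, then $\dim M_k=D_k$ a.s.
\end{theorem}

\begin{corollary}\label{cor}
Let $N,k\ge2$, and let $\Psi$ be the exponent of an $\alpha$-stable law that is not carried by an affine hyperplane.

{\rm(a)} If the law is strictly stable, then $M_k\neq\varnothing$ a.s.\ when $(k-1)d<k\alpha N$, and $M_k=\varnothing$ a.s.\ otherwise. In the first case, $\dim M_k=\min\{d,\,k\alpha N-(k-1)d\}$ a.s.

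{\rm(b)} Suppose that $\alpha=1$, that the law is not strictly stable, and that $(k-1)d=kN$. Then $M_k=\varnothing$ a.s.\ if $k=2$, and $M_k\ne\varnothing$ a.s.\ if $k\ge3$.
\end{corollary}

These results rest on two estimates. As in \cite{DM}, one has to account for parameters that have a coordinate in common, and we introduce notation that covers all such configurations. A \emph{cell} consists of the following data:
\begin{itemize}
\item a finite set $\cP$ and, for each $p\in\cP$, a direction $\ell(p)\in\{1,\dots,N\}$ and an interval $J_p=\,]l_p,r_p]$ with $0<l_p<r_p$, such that the intervals attached to different elements with the same direction have disjoint closures;
\item a map $(j,\ell)\mapsto p(j,\ell)$ from $\{1,\dots,k\}\times\{1,\dots,N\}$ onto $\cP$, such that $p(j,\ell)$ has direction $\ell$ and the $k$ vectors $p(j,\cdot)$ are distinct.
\end{itemize}
We write $j\sim p$ if $p(j,\ell(p))=p$. The cell is \emph{generic} if for each $p$ there is only one $j\sim p$. For $\tau\in\,]0,1[^{\cP}$, define $\bt^1(\tau),\dots,\bt^k(\tau)$ by
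\[
t^j_\ell(\tau)=l_p+\tau_p(r_p-l_p),\qquad p=p(j,\ell),
\]
and set
\[
\bX(\tau)=\bigl(X(\bt^1(\tau)),\dots,X(\bt^k(\tau))\bigr),\qquad I=[\tfrac13,\tfrac23]^{\cP}.
\]
The $k$-tuples $(\bt^j(\tau))_j$ with $\tau\in I$ are the \emph{points} of the cell. Every $k$-tuple of distinct elements of $]0,\infty[^N$ is a point of one of the countably many cells with rational endpoints.

\begin{theorem}\label{th:max}
For each cell there is a constant $C$, not depending on $d$ or $\Psi$, with the following property. If $h$ is bounded and measurable with compact support in $(\R^d)^k$, and $f(x)=(2\pi)^{-kd}\int e^{\ii\xi\cdot x}h(\xi)\,d\xi$, then
\[
E\int\sup_{\tau\in I}|f(x+\bX(\tau))|^2\,dx\le C(2\pi)^{-kd}\int\frac{|h(\xi)|^2}{K_k(\xi)}\,d\xi .
\]
\end{theorem}

It suffices to prove this for compound Poisson sheets. We condition on the sizes of the jumps and on the intervals that contain their coordinates. The $\tau_p$ then act on independent families of uniform random variables, and this is the decoupling. Each family is handled with one forward and one backward martingale. That device is due to Lyons and Zheng \cite{LZ}, and filtrations running in all directions were used for additive processes in \cite{KXZ,KX}.

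For the second estimate, fix a smooth probability density $\varphi_0$ supported in $[\frac13,\frac23]$. Set $\varphi(\tau)=\prod_p\varphi_0(\tau_p)$, and let $O$ be the image of $\varphi(\tau)\,d\tau$ under $\bX$.

\begin{theorem}\label{th:occ}
For each generic cell there is a constant $C$, not depending on $d$ or $\Psi$, such that $E|\hat O(\xi)|^2\le CK_k(\xi)$ for all $\xi\in(\R^d)^k$.
\end{theorem}

In Section \ref{s2}, we derive Theorems \ref{th:cap}--\ref{th:dim} and Corollary \ref{cor} from these two estimates. Theorem \ref{th:max} is proved in Section \ref{s3}, and Theorem \ref{th:occ} in Section \ref{s4}.

\section{Proof of Theorems \ref{th:cap}, \ref{th:mult} and \ref{th:dim}}\label{s2}

Throughout this section, we assume Theorems \ref{th:max} and \ref{th:occ}. We begin with some elementary facts. Let $\Sigma$ and $\nu$ be the Gaussian covariance and the L\'evy measure of $\Psi$. Then
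\[
\Psi(\gamma+\eta+\eta')-\Psi(\gamma+\eta)-\Psi(\gamma+\eta')+\Psi(\gamma)
=\eta\cdot\Sigma\eta'-\int e^{\ii\gamma\cdot z}(e^{\ii\eta\cdot z}-1)(e^{\ii\eta'\cdot z}-1)\,\nu(dz).
\]
Since $2A(\eta)=\eta\cdot\Sigma\eta+\int|e^{\ii\eta\cdot z}-1|^2\nu(dz)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{second}
|\Psi(\gamma+\eta+\eta')-\Psi(\gamma+\eta)-\Psi(\gamma+\eta')+\Psi(\gamma)|\le2\sqrt{A(\eta)A(\eta')}.
\end{equation}
The case $\gamma=0$ shows that the even functions $\sqrt A$ and $\sqrt{|\Psi|}$ are subadditive. It also yields
\begin{equation}\label{first}
|\Psi(\gamma+\eta)-\Psi(\gamma)|\le2|\Psi(\eta)|+A(\gamma)\qquad\text{for all }\gamma,\eta.
\end{equation}
We shall also use
\begin{equation}\label{kappa}
1\le\frac1\kappa\le\frac{(1+|\Psi|)^2}{1+A}\le\frac2\kappa .
\end{equation}

Given a cell, fix $M>\max_pr_p$. For each $\ell$, partition $]0,M]$ into the intervals $J_p$ of direction $\ell$ and the components of what remains, which we call \emph{gaps}. The product of these partitions divides $]0,M]^N$ into \emph{bricks}. Write $i\preceq j$ if $\bt^i(\tau)\le\bt^j(\tau)$. This is a partial order on $\{1,\dots,k\}$ that does not depend on $\tau$. Let $G_j$ be the brick whose $\ell$th side, for each $\ell$, is the gap immediately to the left of $J_{p(j,\ell)}$.

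\begin{lemma}\label{shift}
For every cell, $\bX(\tau)=\zeta+V(\tau)$, where the random vector $\zeta$ is independent of the process $V$. Under \eqref{AC}, $\zeta$ has a density. This density is a.e.\ positive if those of the $X(\bt)$ are.
\end{lemma}

\begin{proof}
The bricks $G_i$ are distinct. Each $G_i$ is contained in $]0,\bt^j(\tau)]$ if $i\preceq j$, and is disjoint from it otherwise. So we may take $\zeta_j=\sum_{i\preceq j}X(G_i)$. The vector $\zeta$ is the image of the independent variables $X(G_i)$ under an invertible triangular linear map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cap}]
The set $R_1\times\cdots\times R_k$ contains the points of some generic cell and, by compactness, is covered by the points of finitely many generic cells. We may therefore replace $\Gamma$ by $\bX(I)$, for a generic cell.

Let $\mu$ be a probability measure of finite energy on a compact subset of $F$. The image $\rho$ of $\mu\otimes O$ under $(y,x)\mapsto y-x$ is carried by $F-\bX(I)$. By Theorem \ref{th:occ} and Plancherel's theorem, $\rho$ a.s.\ has a square-integrable density, and $E\|\rho\|_2^2\le C\cE(\mu)$. By the Cauchy--Schwarz inequality,
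\[
\lambda(F-\bX(I))\ge\|\rho\|_2^{-2}>0\qquad\text{a.s.}
\]
Jensen's inequality now gives the lower bound.

For the upper bound, suppose that $0<m<E\lambda(F-\bX(I))$. By the measurable selection theorem and inner regularity, there are a set $\Omega'$ of pairs $(\omega,x)$ with $m\le(P\otimes\lambda)(\Omega')<\infty$ and a measurable map $\tau:\Omega'\to I$ such that $x+\bX(\tau(\omega,x))$ takes its values in a compact subset of $F$. Let $\mu$ be the law of this point under the normalized restriction of $P\otimes\lambda$ to $\Omega'$. Take $h=\overline{\hat\mu}\,K_k\mathbf 1_{\{\|\xi\|\le n\}}$ in Theorem \ref{th:max}. Then
\[
\cE_n:=(2\pi)^{-kd}\int_{\|\xi\|\le n}|\hat\mu|^2K_k\,d\xi=\int f\,d\mu,
\]
and
\[
\cE_n^2\le\int|f|^2\,d\mu\le\frac1m\,E\int\sup_{\tau\in I}|f(x+\bX(\tau))|^2\,dx\le\frac Cm\,\cE_n.
\]
Letting $n\to\infty$, we obtain $\cE(\mu)\le C/m$, so that $m\le C\Capa_k(F)$.

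Finally, $\bX(I)$ meets $F$ if and only if $\zeta\in F-V(I)$, and this set is a translate of $F-\bX(I)$. The last assertion therefore follows from Lemma \ref{shift}.
\end{proof}

For $x\in(\R^d)^k$ and $z\in\R^d$, let $\Pi x=(x_1-x_k,\dots,x_{k-1}-x_k)$ and $\iota(z)=(z,\dots,z)$. The kernel of $\Pi$ is the diagonal $\Delta=\iota(\R^d)$. The following lemma is where we use $N\ge2$.

\begin{lemma}\label{good}
Let $N,k\ge2$, and assume \eqref{AC}.

{\rm(a)} There are a generic cell, a decomposition $\bX=\zeta+V$ with $\zeta$ independent of $V$, and an open ball $U$ centered at $0$, such that $\Pi\zeta$ has a density that is positive on $U$, and $P\{\Pi V(\tau)\in U\}\ge\frac12$ for all $\tau\in I$.

{\rm(b)} A property of the set $M_k$ that holds on an event of positive probability holds a.s.
\end{lemma}

\begin{proof}
(a) Let $q$ be the density of $X(G)$ when $|G|=1$, and let $\bar q=q\wedge1$. If the $\zeta_j$ are independent with density $q$, then the density of $\Pi\zeta$ at $y$ is at least $\int\bar q(z)\prod_{j<k}\bar q(z+y_j)\,dz$. This is a continuous function of $y$ that is positive at $0$, hence on some ball $U$.

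Take $\eta>0$ and $L>(1+2\eta)/\eta$. Set $c^j=(L^j,L^{-j},1,\dots,1)$ and
\[
G'_j=\prod_\ell\,]\eta c^j_\ell,(1+\eta)c^j_\ell],\qquad R'_j=\prod_\ell[(1+\eta)c^j_\ell,(1+2\eta)c^j_\ell].
\]
Choose a generic cell whose points lie in $R_1'\times\cdots\times R_k'$. The sets $G'_j$ have volume $1$. For $\bt\in R_j'$, the set $]0,\bt]$ contains $G_j'$, is disjoint from $G'_i$ for $i\ne j$, and has volume at most $(1+2\eta)^N$. Put $\zeta_j=X(G_j')$. Then $V=\bX-\zeta$ is independent of $\zeta$, and each $V_j(\tau)$ is the value of $X$ on a set of volume at most $(1+2\eta)^N-1$. It remains to take $\eta$ small.

(b) The map $\vartheta X(\bt)=X(2t_1,t_2/2,t_3,\dots,t_N)$ preserves the law of $X$ and leaves $M_k$ unchanged. The restrictions of $X$ and $\vartheta^nX$ to $[0,a]^N$ depend on the noise in two boxes whose intersection has volume $2^{-n}a^N$. Deleting the noise in this intersection makes the two restrictions independent, and changes any fixed finite set of their values by amounts that tend to $0$ in probability. Thus $\vartheta$ is mixing, and the union of the shifts of an event of positive probability has probability one.
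\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mult}]
Suppose that $K^{*k}(0)=\infty$. By \eqref{kappa} and the subadditivity of $\sqrt A$ and $\sqrt{|\Psi|}$, for each $\eta$ the ratio $K(\xi+\eta)/K(\xi)$ is bounded away from $0$. Hence $K^{*k}\equiv\infty$. If $\mu$ is the image under $\iota$ of a probability measure $\mu_0$, then
\[
\cE(\mu)=(2\pi)^{-kd}\int|\hat\mu_0(\eta)|^2K^{*k}(\eta)\,d\eta=\infty.
\]
So $\Capa_k(\Delta)=0$. The proof of the upper bound in Theorem \ref{th:cap} applies to every cell, generic or not, and shows that $\lambda(\Delta-\bX(I))=0$ a.s. By Lemma \ref{shift}, $\bX(I)\cap\Delta=\varnothing$ a.s. Taking the union over countably many cells, we obtain $M_k=\varnothing$ a.s.

Now suppose that $K^{*k}(0)<\infty$, and use the cell of Lemma \ref{good}(a). Let $O_V$ be the image of $\varphi(\tau)\,d\tau$ under $V$, and let $\rho$ be the image of $O_V$ under $\Pi$. Since $|\hat O_V|=|\hat O|$, Theorem \ref{th:occ} gives
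\[
E\int|\hat\rho(\eta)|^2\,d\eta\le C\int K_k\Bigl(\eta_1,\dots,\eta_{k-1},-\sum_{j<k}\eta_j\Bigr)d\eta=CK^{*k}(0).
\]
Thus $\rho$ a.s.\ has a density $\rho(y)$. Moreover, $\rho$ is carried by $\Pi V(I)$, and $E\rho(U)\ge\frac12$. With positive probability, therefore, $U\cap\Pi V(I)$ has positive Lebesgue measure. By independence, $P\{-\Pi\zeta\in\Pi V(I)\}>0$. On this event $M_k\ne\varnothing$, and Lemma \ref{good}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dim}]
Fix $\beta\in\,]0,d[$. Let $g$ be the Bessel kernel on $\R^d$ with $\hat g(\eta)=(1+\|\eta\|^2)^{(\beta-d)/4}$. It is positive, even and integrable. We use Frostman's theorem in its Fourier form \cite{Mattila}: an analytic set of dimension greater than $\beta$ carries a probability measure $\mu$ with $\|g*\mu\|_2<\infty$, and a set that carries such a measure has dimension at least $\beta$. Write $\bar\xi=\sum_j\xi_j$. For a given cell, set
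\[
Z=\{z\in\R^d:\iota(z)\in\bX(I)\}.
\]
When $k=1$, this is simply $\bX(I)$.

\emph{Upper bound.} Let $\beta>D_k$, so that $\Theta_n:=\int_{\|\xi\|\le n}K_k(\xi)\hat g(\bar\xi)^2\,d\xi\to\infty$. Fix any cell, let $\zeta$ and $V$ be as in Lemma \ref{shift}, and define
\[
f_n(x)=\frac1{\Theta_n}\int_{\|\xi\|\le n}e^{\ii\xi\cdot x}K_k(\xi)\hat g(\bar\xi)\,d\xi,\qquad f_n^*(x)=\sup_{\tau\in I}|f_n(x+V(\tau))|.
\]
Then $\int g(w)f_n(\iota(w))\,dw=1$. By Theorem \ref{th:max} and translation invariance, $E\|f_n^*\|_2^2\to0$. By Fubini's theorem and Fatou's lemma, a.s.,
\[
\liminf_n\int f_n^*(x+\iota(w))^2\,dw=0\qquad\text{for a.e. }x.
\]
This holds a.s.\ at $x=\zeta$. Indeed, for $k\ge2$ the vector $\zeta$ has a density and is independent of $V$, while for $k=1$ the integral does not depend on $x$.

If $z\in Z$, then $\zeta+V(\tau)=\iota(z)$ for some $\tau$, so $|f_n(\iota(w))|\le f_n^*(\zeta+\iota(w-z))$ for all $w$. It follows that
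\[
1\le\int g(w+z)f_n^*(\zeta+\iota(w))\,dw.
\]
Integrating against a probability measure $\mu$ on $Z$ gives $1\le\|g*\mu\|_2\,\|f_n^*(\zeta+\iota(\cdot))\|_2$ for all $n$. Hence $\|g*\mu\|_2=\infty$ for every such $\mu$, and $\dim Z\le\beta$ a.s. A countable union over cells gives the upper bounds in (a) and (b).

\emph{Lower bound.} Let $\beta<D_k$. For a generic cell, Theorem \ref{th:occ} gives
\begin{equation}\label{bessel}
\int|\hat O(\xi)|^2\hat g(\bar\xi)^2\,d\xi<\infty\qquad\text{a.s.}
\end{equation}
For $k=1$, this says that $\|g*O\|_2<\infty$, which proves (a).

For $k\ge2$, use the notation of the second part of the proof of Theorem \ref{th:mult}. In the coordinates $(y,z)=(\Pi x,x_k)$, disintegrate $O_V$ as $\rho(y)\,dy\,\mu_y(dz)$. By \eqref{bessel}, the function $\rho(y)(g*\mu_y)(z)$ is square integrable. So for a.e.\ $y$ with $\rho(y)>0$, we have $\|g*\mu_y\|_2<\infty$, and $\mu_y$ is carried by $\{V_k(\tau):\tau\in I,\ \Pi V(\tau)=y\}$. With positive probability, $y=-\Pi\zeta$ is such a point. In that case a translate of $\mu_y$ is carried by $Z\subset M_k$, so $\dim M_k\ge\beta$. We conclude by Lemma \ref{good}(b).
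\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $A(\xi)\asymp\|\xi\|^\alpha$, so \eqref{AC} holds.

(a) Here $\Psi$ is positively homogeneous of degree $\alpha$, so $K(\xi)\asymp(1+\|\xi\|)^{-\alpha N}$. For $s_0,\dots,s_m>0$, consider the integral of $\prod_j(1+\|\xi_j\|)^{-s_j}$ over the $md$-dimensional space $\{\xi_0+\cdots+\xi_m=0\}$. It diverges if $\sum s_j\le md$, because the integrand is at least $(1+\|\xi\|)^{-\sum s_j}$. It converges if $\sum(s_j\wedge d)>md$, by Young's inequality. Apply this with $m=k-1$ for Theorem \ref{th:mult} and with $m=k$ for Theorem \ref{th:dim}.

(b) In this case $B(\xi)=(c\cdot\xi)\log\|\xi\|+O(\|\xi\|)$ for some vector $c\ne0$ \cite[Section 14]{Sato}. For $r\ge2$ and unit vectors $\theta$, we obtain
\[
K(r\theta)\asymp r^{-N}(1+|c\cdot\theta|\log r)^{-2N}.
\]
Since $d>N\ge2$, for each $a>1$ we have $\int(1+|c\cdot\theta|y)^{-a}\,d\theta\asymp1/y$ as $y\to\infty$. If $k=2$, then $d=2N$, and $K^{*2}(0)=\int K^2$ diverges like $\int^\infty dr/(r\log r)$.

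Let $k\ge3$ and let $s$ be large. If $K(r\theta)>s^{-N}$ and $r\ge\sqrt s$, then $r\le Cs(1+|c\cdot\theta|\log s)^{-2}$. Therefore $\lambda\{K>s^{-N}\}\le Cs^d/\log s$. Since $d/N=k/(k-1)$ and $\int^\infty(\log s)^{1-k}\,ds/s<\infty$, the function $K$ belongs to the Lorentz space $L^{k/(k-1),\,k}$. O'Neil's theorem \cite{ONeil} states that $L^{q_1,s_1}*L^{q_2,s_2}\subset L^{q_3,s_3}$ when $q_1,q_2>1$, $1/q_3=1/q_1+1/q_2-1>0$ and $1/s_3=1/s_1+1/s_2\le1$. By induction, $K^{*(k-1)}\in L^{k,\,k/(k-1)}$. H\"older's inequality for Lorentz spaces now gives $K^{*k}(0)<\infty$.
\end{proof}

\section{Proof of Theorem \ref{th:max}}\label{s3}

Fix a cell. From now on, $c$ and $C$ denote positive constants that depend only on the cell. For $S\subset\cP$, we write $\partial_S=\prod_{p\in S}\partial_{\tau_p}$ and $\partial'_S=\prod_{p\in S}\partial_{\tau'_p}$.

We first introduce a smooth function from which all the second moments that we need can be computed. Fix $\xi\in(\R^d)^k$. For a brick $G$ and $\eps\in\{0,1\}^{\cP}$, let
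\[
\gamma_G(\eps)=\sum_{j=1}^k\xi_j\prod_{\ell=1}^Ne_{j,\ell},
\]
where $e_{j,\ell}$ equals $1$, $\eps_{p(j,\ell)}$ or $0$ according as the $\ell$th side of $G$ lies to the left of, coincides with, or lies to the right of $J_{p(j,\ell)}$. This function depends on $\eps_p$ only if $J_p$ is the $\ell(p)$th side of $G$. For $\bs\in G$,
\begin{equation}\label{gamma}
\sum_j\xi_j\mathbf 1_{\{\bs\le\bt^j(\tau)\}}=\gamma_G(\eps),\qquad\text{where }\eps_p=\mathbf 1\Bigl\{\frac{s_{\ell(p)}-l_p}{r_p-l_p}\le\tau_p\Bigr\}.
\end{equation}

For $\tau,\tau',w\in\R^{\cP}$, let $\pi_p$ be the signed measure of total mass one on the pairs $(\eps_p,\eps'_p)\in\{0,1\}^2$ given by
\[
\pi_p=w_p\delta_{11}+(\tau_p-w_p)\delta_{10}+(\tau_p'-w_p)\delta_{01}+(1-\tau_p-\tau_p'+w_p)\delta_{00}.
\]
Set $\pi=\bigotimes_p\pi_p$ and
\[
L(\tau,\tau',w)=\sum_G|G|\int\Psi\bigl(\gamma_G(\eps)-\gamma_G(\eps')\bigr)\,d\pi,\qquad H=e^{-L}.
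\]
By \eqref{gamma}, for $\tau,\tau'\in\,]0,1[^{\cP}$,
\begin{equation}\label{cov}
E\,e^{\ii\xi\cdot(\bX(\tau)-\bX(\tau'))}=H(\tau,\tau',\tau\wedge\tau').
\end{equation}
Finally, put
\[
A_p=\sum_{j\sim p}A(\xi_j),\qquad a_p=1+A_p,\qquad m_p=1+\sum_{j\sim p}|\Psi(\xi_j)|\ge a_p.
\]
Give $\partial_{\tau_p}$ and $\partial_{\tau_p'}$ the \emph{weight} $m_p$, and give $\partial_{w_p}$ the weight $a_p$. The weight $W(\partial)$ of a product $\partial$ of these operators is the product of their weights.

\begin{lemma}\label{H}
Let $\partial$ have order between $0$ and $2|\cP|$. At every point $(\tau,\tau',w)$ where all the $\pi_p$ are probability measures,
\[
|\partial H|\le CW(\partial)\exp\Bigl(-c\sum_p(\tau_p+\tau_p'-2w_p)a_p\Bigr).
\]
\end{lemma}

\begin{proof}
Let $d_p=\tau_p+\tau'_p-2w_p=\pi_p\{\eps_p\ne\eps_p'\}$ and $\Lambda=\sum_pd_pA_p$. We first show that
\begin{equation}\label{lower}
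\re L\ge c\Lambda.
\end{equation}
Fix $p$. For $i\sim p$, consider the brick $G$ obtained from $G_i$ by replacing its $\ell(p)$th side by $J_p$. For this brick,
\[
\gamma_G(\eps)-\gamma_G(\eps')=(\eps_p-\eps'_p)\eta_i,\qquad\text{where }\eta_i=\sum_{j\sim p,\ j\succeq i}\xi_j.
\]
Every brick makes a nonnegative contribution to $\re L$, so $\re L\ge c\,d_pA(\eta_i)$. The system that defines the $\eta_i$ is triangular with unit diagonal. Each $\xi_j$ with $j\sim p$ is therefore an integer combination of the $\eta_i$, with coefficients depending only on the cell. Since $\sqrt A$ is even and subadditive, $A_p\le C\sum_{i\sim p}A(\eta_i)$. This proves \eqref{lower}.

Next, we show that for every $\partial$ of positive order,
\begin{equation}\label{dL}
|\partial L|\le CW(\partial)(1+\Lambda).
\end{equation}
Changing $\eps_p$ from $0$ to $1$ adds to $\gamma_G(\eps)$ a sum $\eta$ of some of the $\xi_j$ with $j\sim p$. By subadditivity, $A(\eta)\le CA_p$ and $|\Psi(\eta)|\le Cm_p$. It also follows that
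\begin{equation}\label{Agamma}
A\bigl(\gamma_G(\eps)-\gamma_G(\eps')\bigr)\le C\sum_qA_q\mathbf 1_{\{\eps_q\ne\eps_q'\}}.
\end{equation}
The function $L$ is affine in each triple $(\tau_p,\tau_p',w_p)$. We may thus assume that $\partial$ contains exactly one derivative from each triple with $p$ in a nonempty set $S$, and no others. Its effect is to replace $\pi_p$, for $p\in S$, by one of
\[
\partial_{\tau_p}\pi_p=\delta_{10}-\delta_{00},\qquad\partial_{\tau'_p}\pi_p=\delta_{01}-\delta_{00},\qquad\partial_{w_p}\pi_p=\delta_{11}-\delta_{10}-\delta_{01}+\delta_{00}.
\]

\emph{Case} 1. Some $\partial_{w_p}$ occurs in $\partial$. Integrate first over $(\eps_p,\eps_p')$. This produces a second difference of $\Psi$, which is at most $CA_p$ in modulus by \eqref{second}. The remaining factors have total variation at most $4$ each, so $|\partial L|\le CA_p$.

\emph{Case} 2. No $\partial_{w_p}$ occurs. Choose $p\in S$ and integrate first over $(\eps_p,\eps'_p)$. This produces a first difference. By \eqref{first} and \eqref{Agamma},
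\[
|\partial L|\le C\Bigl(m_p+\sum_{q\in S}A_q+\sum_{q\notin S}d_qA_q\Bigr).
\]

All weights are at least $1$, so \eqref{dL} holds in both cases. By the chain rule, \eqref{lower} and \eqref{dL},
\[
|\partial H|\le CW(\partial)(1+\Lambda)^{2|\cP|}e^{-c\Lambda}.
\]
Since $d_p\le1$, the lemma follows after adjusting the constants.
\end{proof}

The second ingredient is a maximal inequality on the discrete cube. Let $\cN_p$, $p\in\cP$, be disjoint finite sets, possibly empty, with union $\cN$. Let $U_e$, $e\in\cN$, be independent and uniform on $[0,1]$. For $e\in\cN_p$, write $\tau_e=\tau_p$ and $\eps_e(\tau)=\mathbf 1_{\{U_e\le\tau_p\}}$. Every function $\Phi:\{0,1\}^{\cN}\to\mathbb C$ has a biased Fourier--Walsh expansion
\[
\Phi(\eps)=\sum_{T\subset\cN}\Phi_T(\tau)\prod_{e\in T}(\eps_e-\tau_e),
\]
whose coefficients are polynomials in $\tau$. Put
\[
\sigma_p=\tau_p(1-\tau_p),\qquad n_p=n_p(T)=1+|T\cap\cN_p|,\qquad v^T=\prod_pv_p^{|T\cap\cN_p|}\quad(v\in\R^{\cP}).
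\]
With $I'=[\frac14,\frac34]^{\cP}$, define the nonnegative Hermitian form
\begin{equation}\label{Q}
Q(\Phi)=\sum_{S\subset\cP}\int_{I'}\sum_{T\subset\cN}\frac{\prod_{p\notin S}n_p}{\prod_{p\in S}n_p}\,\sigma^T\,|\partial_S\Phi_T(\tau)|^2\,d\tau.
\end{equation}

\begin{lemma}\label{cube}
For every finite set $I_0\subset I$,
\[
E\max_{\tau\in I_0}|\Phi(\eps(\tau))|^2\le CQ(\Phi),
\]
where $C$ depends only on $|\cP|$.
\end{lemma}

\begin{proof}
Add to each family $\cN_p$ one more index $o_p$, with its own independent uniform variable. Use the time scale $u_p=\frac12\log(\tau_p/(1-\tau_p))$, and set
\[
\chi_e(u_p)=\frac{\eps_e(\tau)-\tau_p}{\sqrt{\sigma_p}}\quad(e\in\cN_p\cup\{o_p\}),\qquad
\chi_T(u)=\prod_p\ \prod_{e\in(T\cap\cN_p)\cup\{o_p\}}\chi_e(u_p).
\]
As functions of $\tau_p$, the process $(\eps_e-\tau_p)/(1-\tau_p)$ is a martingale and $(\eps_e-\tau_p)/\tau_p$ is a reverse martingale. For $s\le s'$, this gives
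\[
E\bigl(\chi_e(s')\mid\chi_e(r),\,r\le s\bigr)=e^{s-s'}\chi_e(s),\qquad
E\bigl(\chi_e(s)\mid\chi_e(r),\,r\ge s'\bigr)=e^{s-s'}\chi_e(s').
\]
The $\chi_e$ are independent, with mean $0$ and variance $1$. Hence
\begin{equation}\label{orth}
E\bigl(\chi_T(u)\chi_{T'}(u')\bigr)=\mathbf 1_{\{T=T'\}}\prod_pe^{-n_p|u_p-u'_p|}.
\end{equation}

Let $P^+_{p,s}$ (resp.\ $P^-_{p,s}$) denote conditional expectation given the families other than the $p$th, together with the processes $\chi_e$ of the $p$th family at times $r\le s$ (resp.\ $r\ge s$). Set
\[
\mathcal T_{p,s}=P^+_{p,s}+P^-_{p,s}-\mathrm{Id}.
\]
One of the two conditional expectations leaves $\chi_T(u')$ unchanged. The other replaces $u'_p$ by $s$ and multiplies by $e^{-n_p|s-u_p'|}$. Therefore
\begin{equation}\label{T}
\Bigl(\prod_p\mathcal T_{p,u_p}\Bigr)\chi_T(u')=\chi_T(u)\prod_pe^{-n_p|u_p-u'_p|}.
\end{equation}

Fix a smooth function $\theta$ that is supported in $I'$ and equal to $1$ on $I$. Define
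\[
c_T(u)=\theta(\tau)\Phi_T(\tau)\sqrt{\sigma^T},\qquad
z_T=\Bigl(\prod_p\frac{n_p^2-\partial_{u_p}^2}{2n_p}\Bigr)c_T,\qquad
Y=\sum_T\int z_T(u')\chi_T(u')\,du'.
\]
Since $(n^2-\partial_s^2)e^{-n|s|}=2n\delta_0$, the convolution of $z_T$ with $\prod_pe^{-n_p|u_p|}$ is $c_T$. By \eqref{T},
\begin{equation}\label{rep}
\Bigl(\prod_p\mathcal T_{p,u_p}\Bigr)Y=\sum_Tc_T(u)\chi_T(u)=\theta(\tau)\,\Phi(\eps(\tau))\prod_p\chi_{o_p}(u_p).
\end{equation}
For $\tau\in I$, each factor $|\chi_{o_p}(u_p)|$ is at least $2^{-1/2}$.

We now iterate Doob's inequality, as in the proof of Cairoli's inequality \cite{Cairoli}. For a nonnegative random variable $Y'$, let
\[
\mathcal M_pY'=\max_sP^+_{p,s}Y'+\max_sP^-_{p,s}Y'+Y',
\]
where $s$ runs over the values of $u_p$ on $I_0$. The operator $\mathcal M_p$ is monotone, and $\|\mathcal M_pY'\|_2\le5\|Y'\|_2$. On $I_0$, the left-hand side of \eqref{rep} is bounded in modulus by $(\prod_p\mathcal M_p)|Y|$. Consequently,
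\[
E\max_{\tau\in I_0}|\Phi(\eps(\tau))|^2\le50^{|\cP|}E|Y|^2.
\]

By \eqref{orth} and integration by parts,
\[
E|Y|^2=\sum_T\int z_T\,\overline{c_T}\,du
=2^{-|\cP|}\sum_T\sum_{S\subset\cP}\frac{\prod_{p\notin S}n_p}{\prod_{p\in S}n_p}\int\Bigl|\Bigl(\prod_{p\in S}\partial_{u_p}\Bigr)c_T\Bigr|^2du.
\]
We have $\partial_{u_p}=2\sigma_p\partial_{\tau_p}$ and $\partial_{u_p}\sqrt{\sigma^T}=(n_p-1)(1-2\tau_p)\sqrt{\sigma^T}$. Therefore
\[
\Bigl|\Bigl(\prod_{p\in S}\partial_{u_p}\Bigr)c_T\Bigr|^2\le C\,\mathbf 1_{I'}(\tau)\,\sigma^T\sum_{S'\subset S}|\partial_{S'}\Phi_T|^2\prod_{p\in S\setminus S'}n_p^2.
\]
After substitution, each term carries exactly the weight attached to $S'$ in \eqref{Q}. Since $du\le C\,d\tau$ on $I'$, we obtain $E|Y|^2\le CQ(\Phi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:max}]
We first reduce to the compound Poisson case. By right-continuity and monotone convergence, we may replace $I$ by a finite subset $I_0$. The functions $n(1-e^{-\Psi/n})$ are compound Poisson exponents that converge to $\Psi$ locally uniformly. The finite-dimensional distributions of the corresponding sheets converge to those of $X$, and the corresponding functions $1/K_k$ converge uniformly on the support of $h$. Since $f$ is bounded and continuous, Fatou's lemma in the variable $x$ allows us to pass to the limit in the inequality.

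We may thus assume that $X(\bt)=\sum_nz_n\mathbf 1_{\{\bs^n\le\bt\}}$, where $(\bs^n,z_n)$ are the points of a Poisson process on $]0,M]^N\times\R^d$ with intensity $d\bs\,\nu(dz)$, and $\nu$ is finite. Condition on the number of points, on the $z_n$, and on the bricks $G(n)$ that contain the $\bs^n$. Let $\cN_p$ be the set of pairs $(n,p)$ such that $s^n_{\ell(p)}\in J_p$. Conditionally, the variables
\[
U_{(n,p)}=\frac{s^n_{\ell(p)}-l_p}{r_p-l_p}
\]
are independent and uniform, and $\bX(\tau)=\mathbf x(\eps(\tau))$ for a function $\mathbf x$ on $\{0,1\}^{\cN}$. By \eqref{gamma},
\begin{equation}\label{prod}
\Phi^\xi(\eps):=e^{\ii\xi\cdot\mathbf x(\eps)}=\prod_n\exp\bigl(\ii z_n\cdot\gamma_{G(n)}(\eps_{(n,\cdot)})\bigr).
\end{equation}
For each $x$, apply Lemma \ref{cube} to
\[
f(x+\mathbf x(\cdot))=(2\pi)^{-kd}\int e^{\ii\xi\cdot x}h(\xi)\,\Phi^\xi\,d\xi.
\]
Since $Q$ is a nonnegative Hermitian form on a finite-dimensional space, Plancherel's theorem gives
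\[
E\int\max_{\tau\in I_0}|f(x+\bX(\tau))|^2\,dx\le C(2\pi)^{-kd}\int|h(\xi)|^2\,EQ(\Phi^\xi)\,d\xi.
\]
It remains to prove that
\begin{equation}\label{goal}
EQ(\Phi^\xi)\le C/K_k(\xi).
\end{equation}

Write $\Phi=\Phi^\xi$, and consider the polynomial
\[
\cB(\tau,\tau',v)=\sum_T\Phi_T(\tau)\,\overline{\Phi_T(\tau')}\,v^T.
\]
Take $w_p=\tau_p\tau_p'+v_p$. Under $\pi_p$, the functions $\eps_p-\tau_p$ and $\eps'_p-\tau'_p$ have integral $0$, and their product has integral $v_p$. So $\cB$ is the integral of $\Phi(\eps)\overline{\Phi(\eps')}$ against the product measure that has one factor $\pi_p$ for each $e\in\cN_p$. By \eqref{prod},
\[
\cB=\prod_n\int\exp\bigl(\ii z_n\cdot(\gamma_{G(n)}(\eps)-\gamma_{G(n)}(\eps'))\bigr)\,d\pi.
\]
Since $\pi$ has total mass one, the exponential formula for Poisson processes yields
\begin{equation}\label{EB}
E\,\cB(\tau,\tau',v)=H(\tau,\tau',w),\qquad w_p=\tau_p\tau'_p+v_p.
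\end{equation}
This identity can be differentiated under the expectation. Indeed, the factors of $\cB$ are polynomials of bounded degree with bounded coefficients, and their number has all exponential moments.

We have
\[
\int_0^1y^{n_p-1}\,dy=\frac1{n_p}\qquad\text{and}\qquad(1+v_p\partial_{v_p})v^T=n_pv^T.
\]
For given $S$ and $\tau$, the sum over $T$ in \eqref{Q} is therefore equal to
\[
\int_{[0,1]^S}\Bigl[\partial_S\partial'_S\prod_{p\notin S}(1+v_p\partial_{v_p})\,\cB\Bigr](\tau,\tau,v)\,dy,
\]
where $v_p=y_p\sigma_p$ for $p\in S$ and $v_p=\sigma_p$ for $p\notin S$. At these points, the $\pi_p$ are probability measures. For $p\in S$ and $\tau\in I'$,
\[
\tau_p+\tau_p'-2w_p=2\sigma_p(1-y_p)\ge\tfrac38(1-y_p).
\]
Take expectations and use \eqref{EB}. By the chain rule, the operator in brackets becomes a combination, with bounded coefficients, of derivatives of $H$ of weight at most $\prod_{p\in S}m_p^2\prod_{p\notin S}a_p$. By Lemma \ref{H},
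\[
EQ(\Phi^\xi)\le C\sum_S\ \prod_{p\notin S}a_p\prod_{p\in S}\Bigl(m_p^2\int_0^1e^{-c(1-y)a_p}\,dy\Bigr)\le C\prod_p\frac{m_p^2}{a_p}.
\]
Finally, by \eqref{kappa},
\[
\frac{m_p^2}{a_p}\le C\sum_{j\sim p}\frac1{\kappa(\xi_j)}\le C\prod_{j\sim p}\frac1{\kappa(\xi_j)}.
\]
Each $j$ satisfies $j\sim p$ for exactly $N$ values of $p$. This proves \eqref{goal}, and with it Theorem \ref{th:max}.
\end{proof}

\section{Proof of Theorem \ref{th:occ}}\label{s4}

The cell is now generic, so we identify $\cP$ with the set of pairs $(j,\ell)$. Fix $\xi$, and write $A_j=A(\xi_j)$, $B_j=B(\xi_j)$ and $\langle\bt\rangle=t_1\cdots t_N$. We separate the deterministic oscillation from the random one by writing
\begin{equation}\label{split}
e^{\ii\xi\cdot\bX(\tau)}=Y(\tau)\prod_je^{-\ii B_j\langle\bt^j(\tau)\rangle}.
\end{equation}

\begin{lemma}\label{random}
For $S\subset\cP$ and every smooth function $\psi$ with compact support in $]0,1[^{\cP}$,
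\[
E\Bigl|\int\partial_S\psi(\tau)\,Y(\tau)\,d\tau\Bigr|^2\le C\|\psi\|_\infty^2\prod_{p\in S}a_p\prod_{p\notin S}a_p^{-1}.
\]
\end{lemma}

\begin{proof}
The $\R^k$-valued field $\tilde X(\bt)=(\xi_j\cdot X(\bt)+B_j\langle\bt\rangle)_{j\le k}$ is a L\'evy sheet. Its exponent takes the real value $A_j$ at the $j$th basis vector $\mathbf e_j$, and
\[
Y(\tau)=\exp\Bigl(\ii\sum_j\mathbf e_j\cdot\tilde X(\bt^j(\tau))\Bigr).
\]
Let $H$ be the function of Section \ref{s3} for this sheet and the frequencies $\mathbf e_j$. Then $m_p=a_p=1+A_j$ for $p=(j,\ell)$. By \eqref{cov}, the quantity to be estimated is
\begin{equation}\label{double}
\iint\partial_S\psi(\tau)\,\overline{\partial_S\psi(\tau')}\,H(\tau,\tau',\tau\wedge\tau')\,d\tau\,d\tau'.
\end{equation}

For a smooth function $h(s,s',w)$ of three real variables, we have, in the sense of distributions,
\[
\partial_s\partial_{s'}\bigl[h(s,s',s\wedge s')\bigr]=h_{ss'}+\mathbf 1_{\{s<s'\}}h_{ws'}+\mathbf 1_{\{s'<s\}}h_{sw}+\delta(s-s')\,h_w,
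\]
where the derivatives on the right are evaluated at $(s,s',s\wedge s')$. Use this to integrate \eqref{double} by parts, successively in each pair $(\tau_p,\tau'_p)$ with $p\in S$. Then apply Lemma \ref{H}, whose exponential factor is here $\prod_pe^{-ca_p|\tau_p-\tau_p'|}$.

In each resulting term, a pair with $p\in S$ contributes either a constant times $a_p^2\iint e^{-ca_p|s-s'|}\,ds\,ds'\le Ca_p$, or at most $Ca_p$ from the diagonal. A pair with $p\notin S$ contributes at most $C/a_p$. This proves the lemma.
\end{proof}

For fixed $j$, regard $\bt^j$ as a function of $s=(\tau_{(j,1)},\dots,\tau_{(j,N)})\in[0,1]^N$, and set
\[
\omega_j(s)=e^{-\ii B_j\langle\bt^j(s)\rangle}\prod_\ell\varphi_0(s_\ell).
\]

\begin{lemma}\label{osc}
If $|B_j|\ge1$, then $\omega_j=\sum_{S\subset\{1,\dots,N\}}\partial_S\psi_{j,S}$, where the $\psi_{j,S}$ are smooth, have compact support in $]0,1[^N$, and satisfy $\|\psi_{j,S}\|_\infty\le C|B_j|^{-N}$.
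\end{lemma}

\begin{proof}
The first-order partial derivatives of $s\mapsto\langle\bt^j(s)\rangle$ are smooth and bounded away from $0$ on $[0,1]^N$. Multiply $e^{-\ii B_j\langle\bt^j(s)\rangle}$ by a fixed smooth amplitude, and integrate $n$ of the variables over subintervals of $[0,1]$. We claim that the result is $O(|B_j|^{-r})$ for every integer $0\le r\le n$, uniformly in the subintervals and in the remaining variables.

This is clear for $r=0$. For $r\ge1$, one integration by parts produces $B_j^{-1}$ times the sum of two boundary integrals in $n-1$ variables and one integral in $n$ variables. All three are of the same type, so the claim follows by induction on $r$.

In particular, $u(s)=\int_{[0,s]}\omega_j$ satisfies $|u|\le C|B_j|^{-N}$. Let $\theta$ be smooth, compactly supported in $]0,1[^N$, and equal to $1$ on $[\frac13,\frac23]^N$. By the product rule,
\[
\omega_j=\theta\,\partial_1\cdots\partial_Nu=\sum_S(-1)^{N-|S|}\,\partial_S\bigl(u\,\partial_{S^c}\theta\bigr),
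\]
which is the required decomposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:occ}]
By \eqref{split}, $\hat O(\xi)=\int Y\prod_j\omega_j\,d\tau$. Let $\mathcal J=\{j:|B_j|>1+A_j\}$, and apply Lemma \ref{osc} to each $j\in\mathcal J$. The $\omega_j$ depend on disjoint sets of variables, so
\[
\prod_j\omega_j=\sum_{S\subset\mathcal J\times\{1,\dots,N\}}\partial_S\psi_S,\qquad\|\psi_S\|_\infty\le C\prod_{j\in\mathcal J}|B_j|^{-N},
\]
where the $\psi_S$ are smooth and compactly supported in $]0,1[^{\cP}$. By Lemma \ref{random},
\[
E|\hat O(\xi)|^2\le C\prod_{j\in\mathcal J}\Bigl(\frac{1+A_j}{B_j^2}\Bigr)^N\prod_{j\notin\mathcal J}\Bigl(\frac1{1+A_j}\Bigr)^N.
\]
By the definition of $\mathcal J$, each fraction is at most $2\kappa(\xi_j)$. This proves Theorem \ref{th:occ}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMSW} Adler, R. J., Monrad, D., Scissors, R. H. and Wilson, R. (1983). Representations, decompositions and sample function continuity of random fields with independent increments. \emph{Stochastic Process. Appl.} \textbf{15} 3--30.

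\bibitem{Cairoli} Cairoli, R. (1970). Une in\'egalit\'e pour martingales \`a indices multiples et ses applications. In \emph{S\'eminaire de Probabilit\'es IV} 1--27. Springer.

\bibitem{DKNWX} Dalang, R. C., Khoshnevisan, D., Nualart, E., Wu, D. and Xiao, Y. (2012). Critical Brownian sheet does not have double points. \emph{Ann. Probab.} \textbf{40} 1829--1859.

\bibitem{DM} Dalang, R. C. and Mueller, C. (2015). Multiple points of the Brownian sheet in critical dimensions. \emph{Ann. Probab.} \textbf{43} 1577--1593.

\bibitem{Ehm} Ehm, W. (1981). Sample function properties of multi-parameter stable processes. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{56} 195--228.

\bibitem{FS} Fitzsimmons, P. J. and Salisbury, T. S. (1989). Capacity and energy for multiparameter Markov processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{25} 325--350.

\bibitem{Hawkes} Hawkes, J. (1979). Potential theory of L\'evy processes. \emph{Proc. London Math. Soc.} (3) \textbf{38} 335--352.

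\bibitem{Kesten} Kesten, H. (1969). Hitting probabilities of single points for processes with stationary independent increments. \emph{Mem. Amer. Math. Soc.} \textbf{93}.

\bibitem{K97} Khoshnevisan, D. (1997). Some polar sets for the Brownian sheet. In \emph{S\'eminaire de Probabilit\'es XXXI} 190--197. Springer.

\bibitem{KN} Khoshnevisan, D. and Nualart, E. (2008). Level sets of the stochastic wave equation driven by a symmetric L\'evy noise. \emph{Bernoulli} \textbf{14} 899--925.

\bibitem{KS} Khoshnevisan, D. and Shi, Z. (1999). Brownian sheet and capacity. \emph{Ann. Probab.} \textbf{27} 1135--1159.

\bibitem{KX} Khoshnevisan, D. and Xiao, Y. (2009). Harmonic analysis of additive L\'evy processes. \emph{Probab. Theory Related Fields} \textbf{145} 459--515. Theorem numbering as in arXiv:0706.4164.

\bibitem{KXZ} Khoshnevisan, D., Xiao, Y. and Zhong, Y. (2003). Measuring the range of an additive L\'evy process. \emph{Ann. Probab.} \textbf{31} 1097--1141.

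\bibitem{LX} Lee, C. Y. and Xiao, Y. (2025). Hitting probabilities, thermal capacity, and Hausdorff dimension results for the Brownian sheet. arXiv:2501.14255.

\bibitem{LZ} Lyons, T. J. and Zheng, W. A. (1988). A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} \textbf{157--158} 249--271.

\bibitem{Mattila} Mattila, P. (1995). \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge Univ. Press.

\bibitem{ONeil} O'Neil, R. (1963). Convolution operators and $L(p,q)$ spaces. \emph{Duke Math. J.} \textbf{30} 129--142.

\bibitem{Sato} Sato, K. (1999). \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge Univ. Press.

\bibitem{Shieh} Shieh, N.-R. (1984). Multiple points of a random field. \emph{Proc. Amer. Math. Soc.} \textbf{92} 279--282.

\bibitem{Yang} Yang, M. (2007). On a theorem in multi-parameter potential theory. arXiv:0707.1845.

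\end{thebibliography}

\end{document}
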